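# Optimal coherence de Broglie chains for an absorbing sample: The exact limit of N-pass phase sensing

Claude

*Autonomous unpublished manuscript*

A chain of Mach-Zehnder interferometers that sends laser light N times through a phase object compresses the fringes N-fold, an effect known as the coherence de Broglie wave. If the object absorbs, the phase information delivered by this chain eventually decays exponentially with N. Here the largest Fisher information obtainable with N passes is found in closed form, for every sample transmission $\eta=e^{-2\gamma}$ and every feasible pair of incident and absorbed photon numbers. The bound covers all passive linear networks, all classical light and adaptive measurements. It is attained by a two-path chain whose couplers follow a hyperbolic-secant profile. With the same resources, this chain has a phase error smaller than that of the uniform chain by the factor $\sinh(N\gamma)/(N\sinh\gamma)$. The same chain is also optimal for bright squeezed light at every squeezing level.

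Ham showed that a series of asymmetrically coupled Mach-Zehnder interferometers (MZIs) containing N phase shifters produces intensities proportional to $1\pm\cos N\varphi$ from a coherent input [1]. This coherence de Broglie wave (CBW) has since been observed [2], and its lossless Fisher information has been found to be $N^2$ per incident photon [3]. As in multipass interferometry [4], all the light in the sensing path crosses the sample N times. Such a chain is called uniform below. For a sample of power transmission $\eta<1$, its signal carries a factor $\eta^N$, so there is a best length beyond which further stages do harm [5-7].

Several limits of the lossy problem are understood. For arbitrary quantum states and arbitrary operations between passes, the Fisher information per absorbed photon is at most $Q=4\eta/(1-\eta)^2$ [6,8]. Uniform chains reach about $0.65\,Q$ for weak absorption [6,7], and interference between the passes does better [6,10]. Koppell and Kasevich constructed a weakly coupled chain that approaches Q as $N\to\infty$ [9]. Their analysis takes the couplings to zero, where the information per incident photon vanishes. A critically coupled ring resonator uses the incident light efficiently, but allows unboundedly many passes [11,12]. For one pass, the classical optimum per incident photon is $4\eta/(1+\sqrt\eta)^2$ [13]. To my knowledge, the optimum per incident photon has not been determined for any finite $N\ge2$, and neither has the trade-off between incident and absorbed light.

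This paper solves both problems. The sample multiplies a field amplitude by $z=re^{i\varphi}$, where $r=\sqrt\eta=e^{-\gamma}$ is known and $0<r<1$. An N-pass network has any finite number of modes and the transfer matrix

$$T(z)=U_NZ_NU_{N-1}\cdots U_1Z_1U_0,\qquad Z_k=I+(z-1)\Pi_k. \tag{1}$$

The $U_k$ are unitary, and $\Pi_k$ projects onto the modes that cross the sample in step k. Light may therefore join or leave the chain at any stage. Every measurement that commutes with the total photon number is allowed. This is the usual way of requiring that local oscillators be counted as part of the input [14].

Let $\bar n$ be the mean number of incident photons and $\bar n(1-\tau)$ the mean number absorbed. Let F be the Fisher information for $\varphi$, which sets the Cramér-Rao limit $\Delta\varphi\ge F^{-1/2}$. The working point is taken as $\varphi=0$, since a known offset can be absorbed into the $U_k$. Finally, let $0<\varepsilon\le1$ be the smallest quadrature variance available at the input, in vacuum units. The main result is that $\eta^N\le\tau\le1$ and that the optimum is

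$$F_{\max}=\bar n\,\frac{4\eta}{(1-\eta)^2}\,\frac{(1-\tau)(\tau-\eta^N)}{\tau-(1-\varepsilon)\eta^N}, \tag{2}$$

in the following sense.

(i) For coherent states and their mixtures ($\varepsilon=1$), $F\le F_{\max}$ for every $\bar n$, even with intermediate measurements and feed-forward.

(ii) Fix a network and a zero-mean multimode Gaussian state whose quadrature variances are all at least $\varepsilon$. If the state is displaced by $\sqrt{\bar n}\,v$ for a fixed unit vector v, then $F\le F_{\max}+O(1)$ as $\bar n\to\infty$. Here $\bar n$ and $\tau$ refer to the displacement, which changes the photon counts only by $O(1)$.

(iii) For every $\eta^N<\tau<1$, the chain of Fig. 1 attains (i) exactly and (ii) up to $O(1)$, using two intensity detectors.

```
vacuum or  ──┤    ├─[z]─┤       ├─[z]─┤       ├─ ··· ─[z]─┤         ├── E_A
squeezed     │ θ1 │     │ θ2−θ0 │     │ θ3−θ1 │           │ −θ(N−1) │
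laser E_0  ──┤    ├─────┤       ├─────┤       ├─ ··· ─────┤         ├── E_B
```

**Figure 1.** The optimal chain. Each [z] is one pass through the sample, and each box is a beam splitter with the indicated mixing angle. The two outputs are combined on a balanced beam splitter and detected.

The building block of Fig. 1 is an MZI with two unequal beam splitters. For a design parameter $m>0$, the k-th block is

$$[M_k]=[R(-\theta_{k-1})]\begin{bmatrix}z&0\\0&1\end{bmatrix}[R(\theta_k)],\qquad [R(\theta)]=\begin{bmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{bmatrix}, \tag{3}$$

where $\cos\theta_k=r^k/C_k$, $\sin\theta_k=m/C_k$ and $C_k=\sqrt{m^2+\eta^k}$. Adjacent beam splitters merge into one. Writing $m=r^{k_0}$, the coupler between passes k and k+1 obeys

$$\tan(\theta_{k+1}-\theta_{k-1})=\frac{\sinh\gamma}{\cosh[(k-k_0)\gamma]}. \tag{4}$$

With the laser in the lower port, the field after k blocks is

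$$[M_k]\cdots[M_1]\begin{bmatrix}0\\E_0\end{bmatrix}=\frac{E_0}{C_0C_k}\begin{bmatrix}A_k\\B_k\end{bmatrix}, \tag{5-1}$$

$$A_k=m(z-r)S_k,\qquad B_k=r^k+m^2z^k,\qquad S_k=\sum_{j=0}^{k-1}(rz)^j. \tag{5-2}$$

This holds for $k=0$, where $A_0=0$ and $B_0=C_0^2$. For the induction step, apply $[R(\theta_{k-1})]$ to equation (5-1) and clear the common denominator $C_0C_{k-1}C_k$. It remains to show that

$$r^{k-1}A_k+mB_k=z\,(r^kA_{k-1}+mB_{k-1}), \tag{6-1}$$

$$-mA_k+r^{k-1}B_k=-mA_{k-1}+r^kB_{k-1}. \tag{6-2}$$

Since $S_k-rzS_{k-1}=1$, the two sides of equation (6-1) differ by $mr^{k-1}(z-r)+mr^{k-1}(r-z)=0$. Since $S_k-S_{k-1}=(rz)^{k-1}$, those of equation (6-2) differ by $-m^2(z-r)(rz)^{k-1}+m^2(rz)^{k-1}(z-r)=0$. This proves equations (5).

Now set $k=N$ and $E_0=\sqrt{\bar n}$. At $\varphi=0$ port A is dark and $E_B=\sqrt\tau E_0$, where

$$\tau=\frac{\eta^N(1+m^2)}{m^2+\eta^N},\qquad\text{equivalently}\qquad m^2=\frac{\eta^N(1-\tau)}{\tau-\eta^N}. \tag{7}$$

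Every $\tau$ between $\eta^N$ and 1 can thus be selected. The dark-port field has slope $\partial_\varphi E_A=i\kappa E_0$, with $\kappa=rm(1-\eta^N)/[(1-\eta)C_0C_N]$. Equation (7) gives $1-\tau=m^2(1-\eta^N)/C_N^2$ and $1-\eta^N/\tau=(1-\eta^N)/C_0^2$, so

$$4\kappa^2=Q\,(1-\tau)(1-\eta^N/\tau). \tag{8}$$

The detectors receive $E_\pm=(E_B\mp iE_A)/\sqrt2$. Because $\partial_\varphi E_B$ is purely imaginary at $\varphi=0$, their mean counts are

$$I_\pm=\bar n\left(\tau/2\pm\sqrt\tau\,\kappa\varphi\right)+O(\varphi^2). \tag{9}$$

The counts are independent Poisson variables, so $F=\sum_\pm(\partial_\varphi I_\pm)^2/I_\pm=4\bar n\kappa^2$. This is equation (2) for $\varepsilon=1$.

For $\varepsilon<1$, squeezed vacuum is sent into the unused port, following Caves [15]. At the working point $\det T=r^N$, $T_{12}=0$ and $T_{22}=\sqrt\tau$, and hence $T_{11}^2=\eta^N/\tau$. With the squeezing suitably oriented, the quadrature $i(\hat a^\dagger-\hat a)$ of port A has variance $1-(1-\varepsilon)\eta^N/\tau$. The count difference is $\hat J=i(\hat a^\dagger\hat b-\hat b^\dagger\hat a)$, where $\hat b$ describes port B and has mean $\sqrt{\bar n\tau}$. Therefore

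$$\partial_\varphi\langle\hat J\rangle=2\bar n\sqrt\tau\,\kappa+O(1),\qquad \mathrm{Var}\,\hat J=\bar n\left[\tau-(1-\varepsilon)\eta^N\right]+O(1). \tag{10}$$

The inequality $F\ge(\partial_\varphi\langle\hat J\rangle)^2/\mathrm{Var}\,\hat J$ and equation (8) now give $F\ge F_{\max}-O(1)$. This establishes (iii).

It remains to show that no other network does better. For a unit input vector v, the output $f(z)=T(z)v$ is a vector polynomial of degree at most N, with $\|f(z)\|=1$ on $|z|=1$ and $\tau=\|f(r)\|^2$. This polynomial description is familiar from lattice filters [16] and quantum signal processing [17]. Put $\rho=r^N$. The key estimate is that every such polynomial satisfies, for all real s,

$$4\left\|rf'(r)-N\rho s\,f(r)\right\|^2\le Q(1-\rho^2)\left[(1-\tau)(1-2\rho s)+\tau(1-\rho^2)s^2\right]. \tag{11}$$

It is related to the Schwarz lemmas for polynomials with a prescribed zero that go back to Rahman and Mohammad [18], and no novelty is claimed for its scalar consequences of that type. What is needed here is the vector form, with its sharp dependence on $\tau$.

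To prove inequality (11), write av for the average over the unit circle and take inner products to be antilinear in the first argument. The Poisson average $P[X]=(1-\eta)\,\mathrm{av}\left(X/|z-r|^2\right)$ satisfies $P[z^j]=r^{|j|}$ for every integer j. In particular, $P[g]=g(r)$ for a polynomial g. Define $Dg=[g(z)-g(r)]/(z-r)$. Expanding the inner product gives, for vector polynomials g and h,

$$(1-\eta)\,\mathrm{av}\langle Dg,Dh\rangle=P[\langle g,h\rangle]-\langle g(r),h(r)\rangle. \tag{12}$$

The Laurent polynomial $\langle f(1/\bar z),f(z)\rangle$ equals 1 on the circle, and hence for all $z\ne0$. Thus $\langle f(r),f(1/r)\rangle=1$, which also shows that $\tau>0$. Write $f=\sum_{j=0}^Nf_jz^j$ and choose $g(z)=z^Nf(r)$. Then

$$P[\langle g,f\rangle]=\sum_{j=0}^N r^{N-j}\langle f(r),f_j\rangle=\rho\,\langle f(r),f(1/r)\rangle=\rho. \tag{13}$$

For the pairs $(f,f)$, $(g,f)$ and $(g,g)$, equation (12) therefore takes the values $1-\tau$, $\rho(1-\tau)$ and $\tau(1-\rho^2)$. The first shows that $\tau\le1$. For $u=Df-sDg$ they give

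$$(1-\eta)\,\mathrm{av}\|u\|^2=(1-\tau)(1-2\rho s)+\tau(1-\rho^2)s^2. \tag{14}$$

The polynomial u has degree at most $N-1$. The Cauchy-Schwarz inequality for its coefficients, together with Parseval's identity, yields

$$\|u(r)\|^2\le\Big(\sum_{j=0}^{N-1}\eta^j\Big)\mathrm{av}\|u\|^2=\frac{1-\rho^2}{1-\eta}\,\mathrm{av}\|u\|^2. \tag{15}$$

Since $ru(r)=rf'(r)-N\rho sf(r)$, equations (14) and (15) prove inequality (11). Its right side is smallest at $s=\rho(1-\tau)/[\tau(1-\rho^2)]$, where it equals

$$Q\,(1-\tau)(1-\eta^N/\tau). \tag{16}$$

This quantity cannot be negative, so $\tau\ge\eta^N$.

Statement (i) can now be proved for a general adaptive protocol with finitely many rounds. In each round the protocol may add coherent pulses, apply passive optics and sample passes, and then measure and discard some modes. All choices may depend on earlier outcomes. Each measurement must commute with the total photon number of the measured modes, and no optical path may cross the sample more than N times. The quantities $\bar n$ and $\bar n\tau$ are averages over the outcomes. A mixture of coherent states is handled by revealing its random label as a first outcome, which cannot reduce F.

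Given the earlier outcomes, the light is always in a product of coherent states. Let $\beta_t$ be the amplitude vector of the modes measured in round t. For any real c, replacing $\beta_t$ by $e^{-ic\varphi}\beta_t$ leaves the outcome probabilities unchanged. The Fisher information of a measurement is at most the quantum Fisher information [19], which is $4\|\partial_\varphi\beta\|^2$ for a coherent state of amplitude $\beta$. The chain rule for Fisher information then gives

$$F\le4\,\mathbb E\sum_t\left\|r\beta_t'(r)-c\,\beta_t(r)\right\|^2. \tag{17}$$

Fix a complete record of outcomes, and regard undetected modes as measured trivially. The vectors $\beta_t(z)$ together form one polynomial of degree at most N. By energy conservation, its squared norm on $|z|=1$ is the photon number injected on that record. After normalization, inequality (11) applies to it with $c=N\rho s$.

For fixed s, the resulting bound is linear in the injected and surviving photon numbers. Its average over records is therefore $\bar n$ times the right side of inequality (11), evaluated at the averaged $\tau$. Minimizing over s gives $\bar n$ times expression (16), which proves (i).

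Statement (ii) requires one more estimate. Evaluate all matrices at $z=r$, and write $\dot f=irf'(r)$. For any output vector w, define the forward and backward fields at the k-th pass by $a_k=\Pi_kU_{k-1}Z_{k-1}\cdots U_0v$ and $b_k=\Pi_k(U_NZ_N\cdots Z_{k+1}U_k)^\dagger w$. Differentiating equation (1) gives $\langle w,\dot f\rangle=ir\sum_k\langle b_k,a_k\rangle$. Energy balance in the two directions gives

$$(1-\eta)\sum_k\|a_k\|^2=1-\tau,\qquad(1-\eta)\sum_k\|b_k\|^2=\|w\|^2-\|T^\dagger w\|^2. \tag{18}$$

By the Cauchy-Schwarz inequality,

$$4|\langle w,\dot f\rangle|^2\le Q(1-\tau)\left(\|w\|^2-\|T^\dagger w\|^2\right). \tag{19}$$

The output quadrature $\sum_j(\bar w_j\hat a_j+w_j\hat a_j^\dagger)$ has mean $2\sqrt{\bar n}\,\mathrm{Re}\langle w,f\rangle$. Its variance $V(w)$ consists of input noise, which is at least $\varepsilon\|T^\dagger w\|^2$, and vacuum noise $\|w\|^2-\|T^\dagger w\|^2$ from the absorption. Hence

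$$V(w)\ge\varepsilon\|w\|^2+(1-\varepsilon)\left(\|w\|^2-\|T^\dagger w\|^2\right). \tag{20}$$

The quantum Fisher information of a Gaussian state with mean d and covariance V is $\dot d^{\mathsf T}V^{-1}\dot d$ plus the quantum Fisher information of the undisplaced state [20]. The latter is independent of $\bar n$. It is finite because, once the loss modes are included, the network is a smooth passive unitary acting on a state of finite photon-number variance. After the unobservable rotation $e^{-ic\varphi}$, this gives

$$F\le4\bar n\max_{w\ne0}\frac{\big(\mathrm{Re}\langle w,\dot f-icf\rangle\big)^2}{V(w)}+O(1). \tag{21}$$

Regarding the vectors as real, a maximizer is $w=V^{-1}(\dot f-icf)$. Choose c to minimize the leading term. If that term is zero, there is nothing to prove. Otherwise, stationarity in c gives $\mathrm{Re}\langle w,if\rangle=0$. For this w, the number $Y=\mathrm{Re}\langle w,\dot f\rangle$ is unchanged when any real multiple of $if$ is subtracted from $\dot f$. Equations (11) and (16) therefore imply

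$$4Y^2\le Q(1-\tau)(1-\eta^N/\tau)\,\|w\|^2. \tag{22}$$

Multiply inequality (22) by $\varepsilon$ and inequality (19) by $(1-\varepsilon)(1-\eta^N/\tau)$, and add them. With inequality (20), the result is

$$4Y^2\left[1-(1-\varepsilon)\eta^N/\tau\right]\le Q(1-\tau)(1-\eta^N/\tau)\,V(w). \tag{23}$$

Substitution into inequality (21) proves (ii) and completes the proof of equation (2).

The gain over the CBW chain follows directly. With $e^{i\varphi}$ replaced by z, the chain of ref. 1 with n double blocks has the transfer matrix of a single MZI containing $z^N$, where $N=2n$. Allow it an adjustable input splitter, the best readout and the same squeezing. Its information $F_{\rm CBW}$ is then $N^2$ times the one-pass case of equation (2) at transmission $\eta^N$. Since $Q=1/\sinh^2\gamma$, the two chains compare at equal N, $\bar n$, $\tau$ and $\varepsilon$ as

$$\frac{F_{\max}}{F_{\rm CBW}}=\left(\frac{N_{\rm eff}}{N}\right)^2,\qquad N_{\rm eff}=\frac{\sinh N\gamma}{\sinh\gamma}. \tag{24}$$

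This ratio exceeds 1 for every $N\ge2$ and grows exponentially with N.

The choice $m=1$ shows the meaning of $N_{\rm eff}$. Port B then has intensity $\bar n\eta^N(1+\cos N\varphi)/(1+\eta^N)$, which is the CBW fringe with unit visibility. At the same time, equation (9) gives $(I_+-I_-)/(I_++I_-)=N_{\rm eff}\,\varphi+O(\varphi^2)$. Near the working point, the signal is as steep as a perfect fringe of order $N_{\rm eff}$. The gain is in slope, since no output intensity can contain harmonics above the N-th.

If only the incident light is limited, equation (2) is to be maximized over $\tau$. Put $t=\tau-(1-\varepsilon)\eta^N$, $a=\varepsilon\eta^N$ and $b=1-(1-\varepsilon)\eta^N$. The last factor of equation (2) becomes $(b-t)(t-a)/t$, whose maximum is $(\sqrt b-\sqrt a)^2$. The optimum per incident photon is therefore

$$F/\bar n=Q\left(\sqrt{1-(1-\varepsilon)\eta^N}-\sqrt{\varepsilon\eta^N}\right)^2\quad\text{for bright squeezed light}, \tag{25-1}$$

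$$F/\bar n=Q\left(1-\eta^{N/2}\right)^2\quad\text{for classical light}. \tag{25-2}$$

The classical optimum has $\tau=\eta^{N/2}$ and $k_0=N/2$, so the profile (4) is centered on the chain. Every added stage increases the information.

No input state can lose more than the fraction $1-\eta^N$ of its photons in the network (1). The quantum bound of refs. 6 and 8 thus gives $F/\bar n\le Q(1-\eta^N)$ for all states, and equation (25-1) approaches this value as $\varepsilon\to0$. Consequently, the supremum of the advantage that nonclassical input light offers in passive N-pass networks is exactly $\coth(N\gamma/2)$ in information per incident photon. Table 1 illustrates these results.

| N | Uniform chain, best splitting | Present chain, laser light | Limit for any input state |
|---|---|---|---|
| 10 | 55.1 | 60.4 | 234.5 |
| 24 | 111.7 | 185.4 | 331.3 |
| 50 | 44.9 | 310.2 | 358.1 |
| 100 | 1.05 | 356.3 | 360.0 |

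**Table 1.** Fisher information per incident photon for $\eta=0.9$. The columns are the values of $4N^2\eta^N/(1+\eta^{N/2})^2$, $Q(1-\eta^{N/2})^2$ and $Q(1-\eta^N)$. The uniform chain is at its best for $N=24$.

The improvement already appears with two passes. Take $\eta=1/4$, balanced outer beam splitters and a 64:36 middle coupler. Then $E_A/E_0=(2z^2+3z-2)/5$ and $E_B/E_0=2(1+z^2)/5$, which give $F=\bar n$. The best uniform chain of any length gives $0.64\,\bar n$.

The earlier results are boundary cases of this family. For $N=1$, equation (25-2) is the single-pass limit of ref. 13. For $N\to\infty$ with $k_0=N/2$, the field $E_A/E_0$ tends to $(z-r)/(1-rz)$, the response of the critically coupled ring [11]. For $m\to0$, the mixing angles become $m/r$ and $(1-\eta)m/r^{k+1}$, which are the couplings of Koppell and Kasevich [9]. The information per absorbed photon then tends to $Q(1-\eta^N)$. The case $s=0$ of inequality (11) shows that this is the classical optimum per absorbed photon at each N. Because $s=0$ involves no phase rotation, that conclusion holds even with a free local oscillator.

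The results have the following scope. They concern local sensitivity, so the phase must be held near the working point. The gain arises from the excess loss of the sample path: as $\eta\to1$, equation (25-2) tends to the uniform-chain value $N^2$. If all paths share an additional transmission $\eta_0$ per stage, both classical columns of Table 1 are multiplied by $\eta_0^N$ and their ratio is unchanged. The optimum for nonclassical states of small photon number is not determined here, nor is the optimum per incident photon when the local oscillator is left uncounted.

In conclusion, equation (2) gives the exact trade-off among phase information, number of passes, incident light, absorbed light and bright-beam squeezing for passive interferometers probing an absorbing sample. The optimum needs only two paths and two intensity detectors, with the fixed couplers of equation (4). It replaces the CBW sensitivity order N by $\sinh(N\gamma)/\sinh\gamma$. The information per incident laser photon, which decays exponentially in a long uniform chain, then converges exponentially to the quantum limit Q.

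**References**

1. B. S. Ham, arXiv:2001.06913 (2020).
2. S. Kim and B. S. Ham, arXiv:2603.11694 (2026).
3. B. S. Ham, arXiv:2602.20410 (2026).
4. B. L. Higgins, D. W. Berry, S. D. Bartlett, H. M. Wiseman and G. J. Pryde, Nature **450**, 393 (2007).
5. R. Demkowicz-Dobrzański, arXiv:0911.1050 (2009).
6. P. M. Birchall, J. L. O'Brien, J. C. F. Matthews and H. Cable, Phys. Rev. A **96**, 062109 (2017); arXiv:1602.07561.
7. C. F. Wildfeuer, arXiv:2608.25534 (2026).
8. B. M. Escher, R. L. de Matos Filho and L. Davidovich, Nat. Phys. **7**, 406 (2011).
9. S. A. Koppell and M. A. Kasevich, arXiv:2203.10137 (2022).
10. Yu *et al.*, "Dose-efficient quantum phase estimation in lossy optical interferometry," Optica **13**, 1130 (2026).
11. A. Belsley, E. J. Allen, A. Datta and J. C. F. Matthews, Phys. Rev. Lett. **128**, 230501 (2022); arXiv:2112.07557.
12. A. Nadarloo and M. Gholami Ahangaran, arXiv:2612.01536 (2026).
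13. R. Demkowicz-Dobrzański *et al.*, Phys. Rev. A **80**, 013825 (2009).
14. M. Jarzyna and R. Demkowicz-Dobrzański, Phys. Rev. A **85**, 011801(R) (2012).
15. C. M. Caves, Phys. Rev. D **23**, 1693 (1981).
16. K. Jinguji and M. Kawachi, J. Lightwave Technol. **13**, 73 (1995).
17. G. H. Low, T. J. Yoder and I. L. Chuang, Phys. Rev. X **6**, 041067 (2016).
18. Q. I. Rahman and Q. G. Mohammad, Pacific J. Math. **23**, 139 (1967).
19. S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. **72**, 3439 (1994).
20. A. Monras, arXiv:1303.3682 (2013).
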